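\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}
\title{Non-monotonic threshold and scaling law in two-dimensional percolation with multiple seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the percolation of Eden clusters grown from seeds of concentration $\eta$. Simulations by Yang and Haas suggested
that the threshold $p_c(\eta)$ on the square lattice rises monotonically from $0.489$ to the ordinary threshold $p_*$. We
prove that, as $\eta\to0$, it tends to the continuum threshold of overlapping copies of the Eden limit shape, and we find its
exact second-order expansion at $\eta=p_*$. On every lattice with $p_*<1-e^{-1/2}$ the threshold is not monotonic. On the
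square lattice the same follows from the published rigorous confidence intervals for three classical thresholds, which put
the dilute limit above $0.598$. We also prove the scaling law $\gamma+2\beta=2\nu$, at and above the threshold, as two-sided
bounds with constants independent of $\eta$.
\end{abstract}
\maketitle

\section{Introduction}
In ordinary percolation the sites of a lattice are occupied independently. When a phase nucleates and grows, new sites appear
only next to old ones, and one asks how this correlation changes the transition. Yang and Haas~\cite{yh} proposed a simple
model of this kind. A fraction $\eta$ of the square lattice is occupied by seeds, and perimeter sites are then added one at a
time until the occupied fraction is $p$. From simulations with $0.05\le\eta\le0.5$ they concluded that the threshold increases
with $\eta$ according to
\begin{equation}\label{fit}
 p_c(\eta)\approx0.59951-0.11056\,e^{-4.64\eta},
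\end{equation}
with limit $0.4890(16)$ as $\eta\to0$. They proposed that in general fewer seeds give an earlier transition. They also found
that the scaling law $\gamma+2\beta=2\nu$ held within error for every $\eta$ studied.

Work on this and related growth models has been numerical~\cite{yh,roy,tsakiris}, and we know of no rigorous result on
$p_c(\eta)$. Here we determine it at both ends of its range (Theorems~\ref{dilute} and~\ref{dense}), deduce that it need not be
monotonic (Corollary~\ref{nonmono}), and prove the scaling law (Theorem~\ref{scaling}). The three theorems are unconditional.
The square-lattice case of the corollary uses three numerical inequalities that are known with at least $99.99\%$ confidence
but have no deterministic proof.

We first collect the quantities needed. Let $\mathcal C$ be the occupied cluster of the origin, and let
$g(x)=\PP(x\in\mathcal C,\ |\mathcal C|<\infty)$. The order parameter, mean cluster size and correlation length are
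\begin{equation}
 \theta=\PP(|\mathcal C|=\infty),\qquad S=\sum_xg(x),\qquad \xi^2=\frac1S\sum_x|x|^2g(x).
\end{equation}
They are expected to behave as $(p-p_c)^\beta$, $(p-p_c)^{-\gamma}$ and $(p-p_c)^{-2\nu}$. With $\Lambda_n=[-n,n]^2$, their
finite-size versions are
\begin{equation}
 \pi(n)=\PP(0\leftrightarrow\partial\Lambda_n),\qquad S(n)=\EE\big[\,|\mathcal C|;\ \mathcal C\subset\Lambda_n\big],
\end{equation}
which at $p_c$ should scale as $n^{-\beta/\nu}$ and $n^{\gamma/\nu}$.

We also need continuum percolation. Let $K=-K$ be a planar convex body of area $|K|$. The Boolean model places a translate of
$K$, called a grain, at each point of a Poisson process of intensity $\lambda$. Let $\lambda_c(K)$ be its critical intensity,
and put
\begin{equation}
 A(K)=\lambda_c(K)\,|K| .
\end{equation}
The covered fraction at the threshold is $1-e^{-A(K)}$. The number $A(K)$ is affine invariant, and we write $A_\circ$ and
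$A_\square$ for its values for discs and aligned squares. We use the following theorem of Ziesche~\cite{ziesche}. For
$\lambda<\lambda_c$, the radius and the number of grains of the cluster of a typical grain have exponential tails. At
$\lambda_c$ the mean number of grains is infinite.

\section{Model}
By a lattice we mean a connected vertex-transitive graph of finite degree $\Delta$, whose sites form a locally finite subset of
the plane containing $0$, and which is invariant under two independent translations. It has $\sigma$ sites per unit area and
ordinary site threshold $p_*\in(0,1)$. Growth of bonds is included, as growth of sites on the covering graph. Constants
$c,C,C_0,\dots$ are positive and depend only on the lattice unless stated otherwise. We write $f\asymp f'$ for
$cf\le f'\le Cf$.

Each site is a seed independently with probability $\eta\in(0,p_*)$. Each empty site with an occupied neighbour is then filled
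at rate one. In a finite box the next site filled is uniform on the perimeter, so this is the rule of Ref.~\cite{yh} in
continuous time. Equivalently, give the sites independent exponential weights $\tau_x$ of mean one. A path $(x_0,\dots,x_k)$
has weight $\tau_{x_1}+\dots+\tau_{x_k}$, and $T(x,y)$ is the least weight of a path from $x$ to $y$. The set occupied at time
$t$ is
\begin{equation}
 \Omega_t=\{y:\ T(s,y)\le t\ \text{for some seed }s\}.
\end{equation}
Its density $p(\eta,t)=\PP(0\in\Omega_t)$ is strictly increasing in $t$. Let $t_c$ be the infimum of the times at which
$\Omega_t$ percolates. Then $p_c(\eta)=p(\eta,t_c)$. Every occupied site is a seed or has $\tau_x\le t$, so $t_c>0$.

Since $\Omega_t$ is a monotone function of independent variables, Harris' inequality applies: increasing events are positively
correlated. Counting paths of $k$ steps gives, for $k\ge e^2\Delta t$,
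\begin{equation}\label{path}
 \PP\left(\begin{array}{c}\text{some self-avoiding path of at least $k$ steps}\\
 \text{starting (or ending) at $x$ has weight}\le t\end{array}\right)\le\frac{(\Delta t)^k}{k!}\le e^{-k}.
\end{equation}
In particular, a given site is almost surely not filled exactly at a given time $t>0$, so local probabilities are continuous
in $t$. Put $\ell=1+t$. Let the events $E,F$ depend on $\Omega_t$ in finite sets $U,V$ at distance $k\ge C\ell$. If we use only
paths of fewer than $ck$ steps to define $\Omega_t$, they become independent. Hence
\begin{equation}\label{mix}
 |\PP(E\cap F)-\PP(E)\PP(F)|\le C(|U|+|V|)e^{-ck}.
\end{equation}

We use the shape theorem~\cite{richardson,adh} in its weak form. There is a norm $\mu$, with the symmetries of the lattice,
such that
\begin{equation}\label{shape}
 \EE\,|T(x,y)-\mu(y-x)|=o(|y-x|)\qquad\text{as }|y-x|\to\infty .
\end{equation}
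On any lattice this follows from the subadditive ergodic theorem along period vectors, the bound $\EE T(x,y)\le C|y-x|$ and
the identity $T(x,y)-T(y,x)=\tau_y-\tau_x$. Positivity of $\mu$ follows from Eq.~(\ref{path}). The Eden limit shape is
$K_E=\{\mu\le1\}$. It is not known explicitly.

Call a bond open if both its ends are occupied. Let $a(n)$ be the maximum over sites $z$ of the probability that an open path
joins $z+\Lambda_n$ to the outside of $z+\Lambda_{2n}$. On the square lattice, a dual path is a path of the dual lattice that
crosses no open bond, and $a^*(n)$ is the corresponding probability for dual paths. Let $\pi(k,n)$ and $\pi^*(k,n)$ be the
probabilities that an open or a dual path joins $\Lambda_k$ to $\partial\Lambda_n$. Let $D_r$ be the event that a dual circuit
of diameter at least $r$ surrounds $0$.

The next two lemmas follow the usual scheme for dependent planar models, as in Ref.~\cite{att}. What matters here is that
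their constants do not depend on $\eta$.

\begin{lemma}\label{crit}
There are $\epsilon_0,C_0$ such that the following holds for $n\ge C_0\ell$, with $\alpha=\log_{10}2$. If $a(n)\le\epsilon_0$,
then $\Omega_t$ does not percolate. On the square lattice, if $a^*(n)\le\epsilon_0$, then $\Omega_t$ percolates and
\begin{equation}\label{dual}
 \PP(D_r)\le C\exp[-c(r/n)^\alpha]\qquad(r\ge n).
\end{equation}
\end{lemma}

\begin{proof}
Cover the boundaries of $\Lambda_{10n}$ and $\Lambda_{20n}$ by boundedly many boxes $z+\Lambda_n$. A path joining the two
boundaries crosses two annuli of scale $n$ that are at least $5n$ apart. By Eq.~(\ref{mix}),
\[
 a(10n)\le C'a(n)^2+Cn^2e^{-cn}.
\]
Take $\epsilon_0=1/(2eC')$ and $C_0$ large. Induction gives $C'a(10^jn)\le\frac12\exp(-2^j)$ for all $j\ge0$, which excludes
percolation. The same recursion holds for $a^*$. A dual circuit around $0$ with diameter in $[R,2R)$ crosses one of boundedly
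many annuli of scale $10^jn\asymp R$, provided $R\ge10n$. Summing over dyadic $R$ gives Eq.~(\ref{dual}). Finally, off $D_r$ the
box $\Lambda_r$ is joined to infinity.
\end{proof}

On the square lattice put $L=\infty$ for $t\le t_c$. For $t>t_c$, let $L$ be the least integer $n>C_0\ell$ with
$a^*(n)<\epsilon_0/2$.

\begin{lemma}\label{rsw}
On the square lattice there are $\kappa\in(0,1)$ and $C_1$ such that, for $C_1\ell\le k\le n<\infty$:

(i) If $n\le L$, every rectangle with sides between $n/20$ and $20n$ has a dual crossing in a prescribed direction with
probability at least $c$, and $\pi(k,n)\le C(k/n)^\kappa$.

(ii) If $t\ge t_c$, the same holds with open and dual paths exchanged, for all $n$.

(iii) $L<\infty$ for $t>t_c$, and $L\to\infty$ as $t\downarrow t_c$.
\end{lemma}

\begin{proof}
Let $m>C_0\ell$. If $t\ge t_c$, then $a(m)\ge\epsilon_0$. Otherwise, by continuity and Lemma~\ref{crit}, there would be no
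percolation at a slightly later time. In the same way $a^*(m)\ge\epsilon_0$ if $t\le t_c$. For $t>t_c$ we have
$a^*(m)\ge\epsilon_0/2$ when $m<L$, by definition.

A path across an annulus crosses one of four rectangles in the short direction. We now use the theorem of K\"ohler-Schindler
and Tassion~\cite{kst}. For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following
property, for every positively associated bond percolation with the symmetries of $\mathbb Z^2$. If the rectangle
$[-\rho m,\rho m]\times[-m,m]$ is crossed in the short direction with probability $x$, it is crossed in the long direction with
probability at least $\psi_\rho(x)$. Apply this at a scale of about $n/100$ and glue crossings by Harris' inequality. This gives the
crossing bounds in (i) and (ii), and the corresponding bounds for circuits in annuli.

Put $n_j=4^jk$. Let $P_J$ be the probability that none of the annuli $\Lambda_{2n_j}\setminus\Lambda_{n_j}$, $0\le j\le J$,
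contains a dual circuit around $0$. By Eq.~(\ref{mix}), $P_J\le(1-c)P_{J-1}+Cn_J^2e^{-cn_J}$ as long as $2n_J\le n$. Hence
$P_J\le C(1-c)^J$, which bounds $\pi(k,n)$. The bound on $\pi^*$ is obtained in the same way.

If $L=\infty$, then (i) excludes percolation, so $L<\infty$ for $t>t_c$. The last claim follows from continuity, since
$a^*(m)\ge\epsilon_0$ at $t_c$.
\end{proof}

\section{Results}
We begin with the threshold at low concentration.

\begin{theorem}\label{dilute}
On every lattice,
\begin{equation}\label{lower}
 \liminf_{\eta\to0}p_c(\eta)\ge1-e^{-A(K_E)}\ge1-e^{-1/2}=0.393\ldots
\end{equation}
On the square lattice, as $\eta\to0$,
\begin{equation}\label{limit}
 \eta\,t_c^2\to\lambda_c(K_E),\qquad p_c(\eta)\to1-e^{-A(K_E)},
\end{equation}
and $A(K_E)\ge\min\{0.831A_\square,\ 0.815A_\circ\}$.
\end{theorem}

Since $K_E$ is unknown, the numerical bounds must hold for all admissible shapes. They come from the following lemma.

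\begin{lemma}\label{grain}
Let $K=-K$ be a planar convex body. Then $A(K)\ge1/2$. If $K$ is invariant under a quarter turn, then
$A(K)\ge\min\{0.831A_\square,\ 0.815A_\circ\}$.
\end{lemma}

\begin{proof}
Let $W$ be a finite connected union of translates of $K$ in general position. Put $P(W)=\int_{\partial W}h_K\,ds$, where $h_K$
is the support function of $K$ evaluated at the outer normal. With $\chi$ the Euler characteristic, the translative kinematic
formula~\cite{sw} reads
\[
 \int\chi\big(W\cap(x+K)\big)\,dx=|W|+P(W)+|K|\chi(W).
\]
For convex $W$ this is the mixed-area expansion of $|W+K|$, and it extends to unions by inclusion--exclusion. If $W$ has $h$
holes, then $\chi(W)=1-h$. For $x\in W+K$, the integrand is at least one minus the number of holes of $W$ contained in $x+K$.
A given hole lies in $x+K$ for a set of $x$ of area at most $|K|$. So the integral is at least $|W+K|-h|K|$, and
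\begin{equation}\label{steiner}
 |W+K|\le|W|+P(W)+|K|.
\end{equation}

Now take $\lambda<\lambda_c$ and put $A=\lambda|K|$. Add a grain at $0$. Let $W$ be its cluster and $N$ the number of Poisson
grains in $W$, so that $\EE N<\infty$. The Mecke formula~\cite{lp} gives $\EE N=\lambda\,\EE|W+K|$. For a grain $x+K$ define
\[
 F_x=\int_{x+K}\frac{dy}{1+M_x(y)}+\int_{\partial(x+K)}\mathbf 1\{M_x(y)=0\}\,h_K\,ds ,
\]
where $M_x(y)$ counts the other Poisson grains that cover $y$. Grains meeting $x+K$ belong to its cluster. Therefore
$|W|+P(W)$ is at most the sum of $F_x$ over the grains of $W$. The grain at $0$ contributes at most $3|K|$, because
$P(K)=2|K|$. For fixed $x$ the variable $M_x(y)$ is Poisson with mean $A$, so
\[
 \lambda\,\EE F_x=1-e^{-A}+2Ae^{-A}.
\]
The function $F_x$ decreases when Poisson points are added, while the event that $x+K$ is joined to the grain at $0$
increases. By the Mecke formula and Harris' inequality for Poisson processes~\cite{lp}, the sum of $F_x$ over the Poisson
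grains of $W$ has mean at most $\EE N\,\EE F_x$. With Eq.~(\ref{steiner}) we obtain
\[
 \EE N\le\big[1-(1-2A)e^{-A}\big]\EE N+4A .
\]
If $A(K)<1/2$, then $\EE N$ stays bounded as $\lambda\uparrow\lambda_c$. By monotone convergence it is finite at $\lambda_c$,
contrary to Ziesche's theorem. This proves the first claim.

For the second, let $r$ and $R$ be the least and greatest distances from $0$ to $\partial K$. A supporting line at distance $r$
and its three rotations enclose $K$ in a square of side $2r$. Thus $r=R\cos\phi$ with $0\le\phi\le\pi/4$. The body $K$
contains the convex hull of the disc of radius $r$ and four points at distance $R$, related by quarter turns. The four caps
added to the disc do not overlap, so
\[
 |K|\ge r^2f(\phi),\qquad f(\phi)=\pi+4(\tan\phi-\phi).
\]
If $K\subset K'$, then $\lambda_c(K)\ge\lambda_c(K')$. Taking for $K'$ the square, and then the disc of radius $R$, gives
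\[
 A(K)\ge\max\Big\{\frac{f(\phi)}4A_\square,\ \frac{f(\phi)\cos^2\phi}{\pi}A_\circ\Big\}.
\]
The function $f$ increases. The function $f\cos^2\phi$ decreases, since its derivative is $(2\tan\phi-f)\sin2\phi\le0$. At
$\phi=1/2$ the two coefficients are $0.8317\ldots$ and $0.8155\ldots$. Use the first for $\phi\ge1/2$ and the second for
$\phi\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dilute}]
Fix $\lambda>0$, set $t=(\lambda/\sigma\eta)^{1/2}$ and let $\eta\to0$. Let $Y=\#\{x:T(x,0)\le t\}$. By Eqs.~(\ref{path})
and~(\ref{shape}), $Y/t^2\to\sigma|K_E|$ in probability. The seeds are independent of the weights, so
\begin{equation}\label{density}
 p(\eta,t)=1-\EE(1-\eta)^Y\to1-e^{-\lambda|K_E|}.
\end{equation}

Fix $\epsilon>0$ and $M<\infty$. With probability tending to one, the following hold.

(a) $\tau_x\le\epsilon t$ for every site of $\Lambda_{Mt}$.

(b) $|T(s,s')-\mu(s'-s)|\le\epsilon t$ for all seeds $s,s'\in\Lambda_{Mt}$.

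(c) Every self-avoiding path of weight at most $2t$ with an end in $\Lambda_{Mt}$ has diameter at most $Ct$.

\noindent Here (a) is a union bound and (c) follows from Eq.~(\ref{path}). Statement (b) follows from Eq.~(\ref{shape}),
because the mean number of pairs of seeds is bounded. Below, $M$ is large enough to contain all the paths considered.

Let $\Gamma_\rho$ be the graph that joins two seeds when $\mu(s-s')\le2\rho t$. After scaling by $1/t$ the seeds converge to a
Poisson process of intensity $\lambda$. So in bounded regions $\Gamma_\rho$ converges in law to the overlap graph of the
Boolean model with grain $\rho K_E$, whose critical intensity is $\lambda_c/\rho^2$.

Suppose $\lambda<\lambda_c$, and choose $\epsilon$ with $(1+\epsilon)^2\lambda<\lambda_c$. Let $x,y$ be adjacent occupied
sites, reached by time $t$ from seeds $s,s'$. Then
\[
 T(s,s')\le T(s,x)+T(s',y)+\tau_{s'}\le(2+\epsilon)t .
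\]
By (b), $s$ and $s'$ are equal or adjacent in $\Gamma_{1+\epsilon}$. By (c), every open path is followed within distance $Ct$
by a path of $\Gamma_{1+\epsilon}$. The limiting Boolean model is subcritical, so
$\limsup_{\eta\to0}a(Rt)\le C_\lambda R^2e^{-c_\lambda R}$ for large $R$. Fix $R>2C_0$ such that this is below $\epsilon_0$.
Lemma~\ref{crit} gives $t\le t_c$ for small $\eta$. Letting $\lambda\uparrow\lambda_c$ in Eq.~(\ref{density}) proves the first
inequality of Eq.~(\ref{lower}).

Now take the square lattice and $\lambda>\lambda_c$, and choose $\epsilon$ with $(1-\epsilon)^2\lambda>\lambda_c$. If $s,s'$
are adjacent in $\Gamma_{1-\epsilon}$, then $T(s,s')\le(2-\epsilon)t$. Every site $v$ on the optimal path satisfies
\[
 T(s,v)+T(s',v)\le T(s,s')+\tau_v\le2t ,
\]
so this path is occupied. The limiting Boolean model percolates. Hence there is $\theta_0>0$ such that, with
$k=\lceil C_1\ell\rceil$,
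\[
 \liminf_{\eta\to0}\pi(k,Rk)\ge\theta_0\qquad\text{for every }R .
\]
If $t\le t_c$ along a sequence $\eta\to0$, Lemma~\ref{rsw}(i) gives $\theta_0\le CR^{-\kappa}$ for every $R$, which is
impossible. So $t>t_c$ for small $\eta$. Together with Eq.~(\ref{density}), this proves Eq.~(\ref{limit}). The remaining claims
are Lemma~\ref{grain}.
\end{proof}

At the other end of the range the threshold can be expanded exactly.

\begin{theorem}\label{dense}
Put $\delta=p_*-\eta$ and $w=1-p_*$. On every lattice, $p_c(\eta)=p_*-w^\Delta\delta+O(\delta^2)$ as $\delta\downarrow0$. On
the square lattice,
\begin{equation}\label{expansion}
 p_c(\eta)=p_*-w^4\delta-2w^3(1+w^3)\,\delta^2+O(\delta^3).
\end{equation}
\end{theorem}

\begin{proof}
Call a site late if it is not a seed and $\tau_x\le t$. Call it closed if it is neither a seed nor late. With $u=1-\eta$, a
site is late with probability $\epsilon=u(1-e^{-t})$. The seeds and late sites form an ordinary percolation $\omega$ of density
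$q=\eta+\epsilon$, and $\Omega_t\subset\omega$. So the critical value of $\epsilon$ satisfies $\epsilon_c\ge\delta$.

Obtain $\omega'$ from $\omega$ by deleting every late site that has at least two late neighbours. On a self-avoiding path in
$\omega'$, each interior late site has a seed as a neighbour, and so lies in $\Omega_t$. Thus $\Omega_t$ percolates whenever
$\omega'$ does. We claim that, for small $\delta$ and $\epsilon$, the set $\omega'$ stochastically dominates ordinary
percolation of density $q-C\epsilon^3$. It follows that
\begin{equation}\label{epsc}
 \epsilon_c=\delta+O(\delta^3).
\end{equation}

It suffices to prove the claim in a finite box, with all outside sites closed, and then let the box grow. Fix a site $x$ and a
possible pattern $\zeta$ of $\omega'$ on the other sites. Let $E$ be the event that this pattern occurs. Let $D$ be the cluster
of late sites that would contain $x$ if $x$ were late, and let $H=\{|D|\le2\}$. The event $H$ does not depend on the type of
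$x$. On $H$, the type of $x$ has no effect on $E$, and $x\in\omega'$ exactly when $x\in\omega$. Put
\[
 Z=\PP(E\mid x\text{ closed})=\PP(E\mid x\text{ a seed}),\qquad Z_H=\PP(E\cap H\mid x\text{ closed}).
\]

Given a configuration in $E\setminus H$, make $x$ closed. Make each other site of $D$ a seed if it belongs to $\zeta$, and
closed otherwise. Late sites outside $D$ have no neighbour in $D$, so the new configuration is still in $E$. This map is
injective once $D$ and the original type of $x$ are specified. Let $b=\min(\eta,1-q)$, which is bounded below. The ratio of the
old probability to the new one is at most $(\epsilon/b)^{|D|-1}$ if $x$ was closed, and at most $(\epsilon/b)^{|D|}$ if $x$ was
late. There are at most $(e\Delta)^n$ connected sets of size $n$ containing $x$. Summing over $n\ge3$ gives
\[
 Z-Z_H\le C\epsilon^2Z,\qquad \PP(E\setminus H,\ x\text{ late})\le C\epsilon^3Z .
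\]
Consequently
\[
 \PP(E,\ x\in\omega')\ge\eta Z+\epsilon Z_H\ge(q-C\epsilon^3)Z,\qquad \PP(E)\le(1+C\epsilon^3)Z .
\]
So $\PP(x\in\omega'\mid E)\ge q-C'\epsilon^3$ for every $x$ and $\zeta$. Sampling the sites one after another proves the claim.

It remains to compute the density. The origin is late and next to a seed with probability $(1-u^\Delta)\epsilon$. Paths of at
least two steps contribute $O(t^2)$, so $p=q-u^\Delta\epsilon+O(\epsilon^2)$. With Eq.~(\ref{epsc}) this gives the first
statement.

On the square lattice, suppose that neither the origin nor any of its neighbours is a seed, which has probability $u^5$. The
origin is then reached in two steps through a given neighbour with probability $(1-u^3)t^2/2+O(t^3)$. Longer paths, and routes
through two different neighbours at once, contribute $O(t^3)$. Since $t=\epsilon/u+O(\epsilon^2)$,
\[
 p=q-u^4\epsilon+2u^3(1-u^3)\epsilon^2+O(\epsilon^3).
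\]
Substituting $u=w+\delta$ and Eq.~(\ref{epsc}) gives Eq.~(\ref{expansion}).
\end{proof}

Equation~(\ref{expansion}) has no adjustable parameter. With $p_*\approx0.592746$ and the remainder dropped, it gives $0.5890$,
$0.5821$ and $0.5723$ at $\eta=0.5$, $0.4$ and $0.3$. The fit~(\ref{fit}) gives $0.5886$, $0.5822$ and $0.5720$. So the fit is
good at high concentration. It cannot, however, be continued to low concentration.

\begin{corollary}\label{nonmono}
(i) On every lattice with $p_*<1-e^{-1/2}$, the threshold $p_c(\eta)$ is not monotonic on $(0,p_*)$. This includes the growth
of bonds on the triangular lattice.

(ii) On the square lattice, assume that
\begin{equation}\label{numbers}
 A_\square\ge1.098,\qquad A_\circ\ge1.127,\qquad p_*\le0.593 .
\end{equation}
Then $\lim_{\eta\to0}p_c(\eta)>0.598$, and $p_c(\eta)$ is not monotonic on $(0,p_*)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{dense}, $p_c(\eta)$ tends to $p_*$ strictly from below as $\eta\uparrow p_*$. It therefore suffices to show that
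$p_c(\eta)>p_*$ for small $\eta$. In case (i) this is Eq.~(\ref{lower}). The triangular bond threshold is
$2\sin(\pi/18)=0.347\ldots$~\cite{wierman}. In case (ii), Theorem~\ref{dilute} gives $A(K_E)>0.912$, and
$1-e^{-0.912}>0.598$.
\end{proof}

The inequalities~(\ref{numbers}) do not involve the growth model. Balister, Bollob\'as and Walters~\cite{bbw} obtained the
rigorous $99.99\%$ confidence intervals $[4.392,4.398]$ for $4A_\square$ and $[4.508,4.515]$ for $4A_\circ$. Riordan and
Walters~\cite{rw} obtained the $99.9999\%$ interval $[0.5925,0.5930]$ for $p_*$. At that level of certainty, both the limit
$0.4890$ and the monotonicity proposed in Ref.~\cite{yh} are ruled out. This does not conflict with the data reported there.
At $\eta=0.05$ each seed has grown to only about ten sites at the threshold, which is far from the regime of the limit shape.

We turn to the scaling law.

\begin{theorem}\label{scaling}
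Consider the square lattice and any $\eta\in(0,p_*)$. At $p=p_c$ we have $\theta=0$ and, for $n\ge C\eta^{-1/2}$,
\begin{equation}\label{fss}
 c\,(n\sqrt\eta)^{-1+\kappa}\le\pi(n)\le C\,(n\sqrt\eta)^{-\kappa},\qquad S(n)\asymp n^2\pi(n)^2 .
\end{equation}
As $p\downarrow p_c$ we have $\xi\to\infty$, and for all $p>p_c$ sufficiently close to $p_c$,
\begin{equation}\label{law}
 S\asymp\xi^2\theta^2 .
\end{equation}
The constants in these bounds do not depend on $\eta$.
\end{theorem}

Whenever the exponents exist, Eq.~(\ref{law}) says that $\gamma+2\beta=2\nu$ above the threshold. Equation~(\ref{fss}) gives
the finite-size form $\gamma/\nu+2\beta/\nu=2$, which is the kind of relation tested in Ref.~\cite{yh}. The proof adapts the
arguments of Refs.~\cite{kesten,bcks} for independent percolation.

\begin{proof}
The time $t_c$ is nonincreasing in $\eta$, so Eq.~(\ref{limit}) gives $1+t_c\asymp\eta^{-1/2}$ on $(0,p_*)$. Throughout, let
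$t\ge t_c$, so that $\eta\ell^2\ge c$. Put $n_1=\lceil C_1\ell\rceil$, enlarging $C_1$ if necessary.

\emph{Small scales.} We first show that $\pi(n_1)\ge c$. If $t\le20$, then $n_1\le C$ and $\eta\ge c$, and a straight segment
of seeds suffices. Otherwise put $j=\lfloor t/10\rfloor$, and line the segment $[0,n_1]$ of the axis with boundedly many
squares of $j\times j$ sites, each having its bottom row on the axis. A square contains a seed with probability at least $c$.
The total weight of that seed's column and of the bottom row has mean at most $t/5$. With probability at least $4/5$ it is at
most $t$, and then the bottom row is occupied. Harris' inequality gives the claim.

\emph{One arm.} Gluing with the open circuits and crossings of Lemma~\ref{rsw}(ii) gives, for $n_1\le k\le n$,
\begin{equation}\label{glue}
 \pi(2n)\ge c\,\pi(n),\qquad \pi(n)\ge c\,\pi(k)\pi(k,n),\qquad \pi(n)\ge c/n .
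\end{equation}
The last bound holds because a crossing of $\Lambda_n$ starts from one of $2n+1$ sites.

Let also $n\le L$. By Lemma~\ref{rsw} and Eq.~(\ref{mix}), with probability at least $c$ the box $\Lambda_{2n}$ has an open
vertical crossing in its left quarter and a dual vertical crossing in its right quarter. The right boundary of the open
crossing's cluster in the box then contains a dual vertical crossing, which meets the horizontal axis. So one of $O(n/k)$ boxes
$z+\Lambda_k$ on the axis is joined to $z+\partial\Lambda_n$ by both an open and a dual path. These two events are negatively
correlated, whence
\[
 c\le C\,(n/k)\,\pi(k,n)\,\pi^*(k,n)\le C\,(n/k)^{1-\kappa}\pi(k,n).
\]
With Eq.~(\ref{glue}) this gives
\begin{equation}\label{regular}
 \pi(k)\le C\,(n/k)^{1-\kappa}\,\pi(n)\qquad(n_1\le k\le n\le L).
\end{equation}
At $t_c$, the choice $k=n_1$ yields the lower bound on $\pi(n)$ in Eq.~(\ref{fss}). The upper bound, and $\theta=0$, follow
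from Lemma~\ref{rsw}(i).

\emph{Two points.} Let $r=\|x\|_\infty\ge4n_1$. If $0\leftrightarrow x$, both points have open arms of length $r/4$. By
Eqs.~(\ref{mix}) and~(\ref{glue}),
\begin{equation}\label{two}
 \PP(0\leftrightarrow x)\le\pi(r/4)^2+Cr^2e^{-cr}\le C\pi(r)^2 .
\end{equation}
For $r<4n_1$ we use $1\le C\pi(n_1)^2$. Summing with the help of Eq.~(\ref{regular}), and using $\kappa>0$, we get
\begin{equation}\label{upper}
 \sum_{x\in\Lambda_n}\PP(0\leftrightarrow x)\le Cn^2\pi(n)^2\qquad(n_1\le n\le L).
\end{equation}

Conversely, let $x\in\Lambda_{n/8}$. Require that $0$ and $x$ be joined to $\partial\Lambda_{n/2}$, and that an open circuit in
$\Lambda_{n/2}\setminus\Lambda_{n/4}$ surround them. This has probability at least $c\pi(n)^2$. Require also a dual circuit
around $0$ in $\Lambda_n\setminus\Lambda_{3n/4}$. The error in Eq.~(\ref{mix}) is negligible, because $\pi(n)\ge c/n$ and $C_1$
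is large. Therefore
\begin{equation}\label{low}
 \PP(x\in\mathcal C\subset\Lambda_n)\ge c\,\pi(n)^2\qquad(x\in\Lambda_{n/8},\ n_1\le n\le L).
\end{equation}
Since $L=\infty$ at $t_c$, Eqs.~(\ref{upper}) and~(\ref{low}) complete the proof of Eq.~(\ref{fss}).

\emph{Above the threshold.} Take $t>t_c$ so close to $t_c$ that $L\ge8n_1$. Equation~(\ref{dual}) holds with $n=L$. So there is
a constant $M$ such that $\Lambda_{ML}$ is joined to infinity with probability at least $1/2$. Add an open circuit in
$\Lambda_{2ML}\setminus\Lambda_{ML}$ and an arm from $0$ to $\partial\Lambda_{2ML}$. This shows that $\theta\ge c\pi(L)$, and
hence $\theta\asymp\pi(L)$.

If $\mathcal C$ is finite and contains a site $x$ with $\|x\|_\infty=r\ge L$, then $D_r$ occurs. This event is decreasing, so
Harris' inequality and Eqs.~(\ref{dual}) and~(\ref{two}) give
\[
 g(x)\le\PP(0\leftrightarrow x)\,\PP(D_r)\le C\pi(L)^2\exp[-c(r/L)^\alpha].
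\]
Combining this with Eqs.~(\ref{upper}) and~(\ref{low}) at $n=L$, we find
\[
 \sum_xg(x)\asymp L^2\theta^2,\qquad\sum_x|x|^2g(x)\asymp L^4\theta^2 .
\]
Thus $\xi\asymp L$, which diverges by Lemma~\ref{rsw}(iii), and Eq.~(\ref{law}) follows.
\end{proof}

\section{Conclusion}
Near $\eta=p_*$, growth from seeds lowers the percolation threshold, mainly because it avoids isolated sites, which add to the
density without adding connections. Near $\eta=0$ the clusters are large convex grains, and the threshold is that of a
continuum model. Where the continuum threshold exceeds $p_*$, fewer seeds must eventually delay the transition. The scaling
law holds at every concentration on the square lattice, and the critical estimates set in at lengths of order $\eta^{-1/2}$,
the distance between seeds.

Three questions remain open here. We have not removed the inequalities~(\ref{numbers}) from the square-lattice corollary. We
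have not located the minimum of $p_c(\eta)$. We have also not shown that the individual exponents exist or equal those of
ordinary percolation, as simulations indicate~\cite{yh,roy}.

The closest earlier observation known to us is that of Koza, Kondrat and Suszczy\'nski~\cite{koza}. They found numerically
that the threshold of overlapping $k\times k$ squares on a lattice is not monotonic in $k$ on its way to the continuum value.
Their grains are deterministic and independent, whereas Eden clusters are neither. The Euler characteristic was used to
estimate continuum thresholds by Mecke and Wagner~\cite{mw}. For discs, Hall's branching bound
$A_\circ>0.174\pi$~\cite{hall} is stronger than the bound $1/2$ of Lemma~\ref{grain}, whose merit is that it needs no
knowledge of the shape.

\end{document}
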